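\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\fsig}{s}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ux}{\underline{x}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
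\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Equimultiplicity of $F$-invariants does not imply equimultiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every prime characteristic we construct a strongly $F$-regular hypersurface whose locus of maximal Hilbert--Kunz multiplicity is a line along which $F$-signature, Frobenius Betti numbers, and Frobenius Euler characteristics are constant, but Hilbert--Samuel multiplicity is not. Blowing up this line increases both multiplicities. We also determine how many consecutive Frobenius Betti numbers of a finite length module over a strongly $F$-regular ring must vanish in order to force finite projective dimension.
\end{abstract}

\maketitle

\section{Introduction}

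Let $(R,\fm,k)$ be an $F$-finite local domain of prime characteristic $p>0$, and let $F^e_*R$ denote $R$ viewed as a module over itself through the $e$th iterate of Frobenius. Kunz proved that $R$ is regular exactly when these modules are free \cite{Kunz}. Their failure to be free is recorded by the following numbers:
\begin{enumerate}
\item the minimal number of generators $\mu(F^e_*R)$;
\item the maximal rank $a_e(R)$ of a free summand of $F^e_*R$;
\item the Betti numbers $\beta_i^e(R)=\dim_k\Tor_i^R(k,F^e_*R)$;
\item the alternating sums $\chi_i^e(R)=\sum_{j=0}^i(-1)^j\beta^e_{i-j}(R)$.
\end{enumerate}
Dividing by $\rank(F^e_*R)$ and letting $e\to\infty$ gives, in order, the Hilbert--Kunz multiplicity $\ehk(R)$ \cite{Monsky}, the $F$-signature $\fsig(R)$ \cite{HunekeLeuschke,Tucker}, the Frobenius Betti numbers $\beta_i^F(R)$ \cite{AberbachLi}, and the Frobenius Euler characteristics $\chi_i^F(R)$ \cite{DSPY}. Polstra and Smirnov showed that it is a very rigid condition for one of these limits to be unchanged by localization.

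\begin{theorem}[{\cite[Theorem~A]{PS}}]\label{theorem PS}
Suppose that $R$ is strongly $F$-regular and $P\in\Spec R$. One of the limits above takes the same value on $R$ and $R_P$ if and only if every term of the corresponding sequence does.
\end{theorem}

The model for this theory, and a stated motivation for it in \cite{equi}, is the role of the Hilbert--Samuel multiplicity $\eh(R)$ in resolution of singularities. If $R/P$ is regular and $\eh(R)=\eh(R_P)$, then blowing up $P$ does not increase the multiplicity, by a theorem of Dade \cite{Dade,HIO}. Hironaka's permissible centers satisfy the stronger condition of normal flatness, see \cite{Bennett}. Smirnov found examples in which constancy of $\ehk$ is much more restrictive than constancy of $\eh$ \cite{equi}. Together with Theorem~\ref{theorem PS}, this makes it natural to expect that the $F$-invariants refine the classical stratification, so that a regular center along which they are constant is one that may be blown up. Our main result is that this is false, even for strongly $F$-regular hypersurfaces, and even when all of the $F$-invariants are constant at once.

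\begin{Theoremx}\label{Main A}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n\geq 1$. There exist a strongly $F$-regular affine hypersurface $X$ over $k$, a line $C\subset X$, and a closed point $o\in C$ with the following properties, where $R=\cO_{X,o}$ and $P\subset R$ is the ideal of $C$.
\begin{enumerate}
\item For all $e,i\in\NN$,
\[
\mu(F^e_*R)=\mu(F^e_*R_P),\quad a_e(R)=a_e(R_P),\quad \beta_i^e(R)=\beta_i^e(R_P),\quad \chi^e_i(R)=\chi^e_i(R_P).
\]
\item $\eh(R)\geq \eh(R_P)+n$. In particular, $R$ is not normally flat along $P$.
\end{enumerate}
\end{Theoremx}

The two notions of equimultiplicity were known to differ for general ideals, since Ma showed that perfect ideals are Hilbert--Kunz equimultiple, see \cite{Ma} and the introduction of \cite{equi}. The case relevant to blowing up is that of a prime with regular quotient. We know of no earlier example in that case, with or without $F$-regularity.

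One might still hope that the worst stratum of an $F$-invariant is a good center. In our examples the worst stratum is $C$ itself.

\begin{Theoremx}\label{Main B}
The data of Theorem~\ref{Main A} can be chosen so that the following also hold.
\begin{enumerate}
\item Each of the functions $\ehk$, $-\fsig$, $\beta_i^F$, and $\chi_i^F$ on $X$ attains its maximum precisely on $C$.
\item The blow-up $Y$ of $X$ along $C$ has a closed point $o'$ over $o$ such that
\[
\eh(\cO_{Y,o'})\geq \eh(R)+n,\qquad \ehk(\cO_{Y,o'})\geq\ehk(R)+n,\qquad \fsig(\cO_{Y,o'})=0.
\]
\end{enumerate}
\end{Theoremx}

Ma, Polstra, Schwede, and Tucker gave earlier examples of birational morphisms which increase Hilbert--Kunz multiplicity or decrease $F$-signature \cite{MPST}. In Theorem~\ref{Main B} the center is the smooth curve selected by every one of the $F$-invariants, and the classical multiplicity increases as well.

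The multiplicities in Theorem~\ref{Main A} are large. If we only ask for constant $F$-signature, then a double point can specialize to a point of arbitrarily large multiplicity and embedding codimension.

\begin{Theoremx}\label{Main C}
For every prime $p$ and every $n\geq 2$ there is a strongly $F$-regular local complete intersection $R$ of characteristic $p$ and dimension $n+2$, with a prime $P$ such that $R/P$ is a discrete valuation ring, for which
\[
\fsig(R)=\fsig(R_P)=\frac{1}{2^{\binom n2}(n+1)!},\qquad \eh(R)=2^n,\qquad \eh(R_P)=2.
\]
\end{Theoremx}

Our last result concerns what Frobenius Betti numbers detect. For a module $M$ of finite length over a local domain $R$ of dimension $d$, put
\[
\beta_i^F(M)=\lim_{e\to\infty}\frac{\lambda(\Tor_i^R(M,F^e_*R))}{\rank(F^e_*R)}.
\]
Aberbach and Li proved that $R$ is regular if $\beta^F_i(k)=0$ for a single $i>0$ \cite{AberbachLi}. De Stefani, Huneke, and N\'u\~nez-Betancourt asked whether $\beta^F_{d+1}(M)=0$ forces $M$ to have finite projective dimension \cite{DSHNB}; for complete intersections it does, by work of Miller \cite{Miller}. We find the exact number of vanishings that is needed over strongly $F$-regular rings. For this class of rings, the question has a positive answer if $d\leq 2$ and a negative answer for each $d\geq3$.

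\begin{Theoremx}\label{Main D}
Let $t\geq 1$ be an integer.
\begin{enumerate}
\item Let $R$ be an $F$-finite strongly $F$-regular local ring of dimension $d\geq 2$ and $M$ a module of finite length. If $\beta_i^F(M)=0$ for the $d-1$ values $t\leq i\leq t+d-2$, then $M$ has finite projective dimension.
\item Let $d\geq3$ and let $R$ be the $d$th Veronese subring of $k[[x_1,\ldots,x_d]]$, with $k$ perfect of characteristic $p>0$. There is an $R$-module $M$ of finite length and infinite projective dimension such that $\Tor_i^R(M,F^e_*R)=0$ for all $e\in\NN$ and for the $d-2$ values $t\leq i\leq t+d-3$.
\end{enumerate}
\end{Theoremx}

Part (1) belongs to the line of criteria in \cite{KohLee,DIM}, where $d$ consecutive vanishings are used over Cohen--Macaulay rings. Part (2) is related to the examples of Dao, Li, and Miller \cite{DLM}, which show that Frobenius is not rigid over Gorenstein rings by means of divisorial ideals.

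Theorems~\ref{Main A}--\ref{Main C} are negative results. We do not propose an invariant which repairs the defect, and we do not know the least dimension in which Theorem~\ref{Main A} holds.

Section~\ref{Section preliminary} collects the formulas that we need for hypersurfaces. Theorems~\ref{Main A}, \ref{Main B}, and \ref{Main C} are proved in Section~\ref{Section equimultiplicity}, and Theorem~\ref{Main D} is proved in Section~\ref{Section Betti}.

\section{Preliminary Results}\label{Section preliminary}

Throughout, $q=p^e$ and $\lambda$ denotes length. In this section and the next, $k$ is an algebraically closed field of characteristic $p>0$.

\subsection{$F$-invariants of complete intersections}

Let $(S,\fn,\kappa)$ be an $F$-finite regular local ring, let $f_1,\ldots,f_n\in\fn$ be a regular sequence with product $f$, and let $R=S/(f_1,\ldots,f_n)$. Then
\begin{equation}\label{Fedder formulas}
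\mu(F^e_*R)=[\kappa:\kappa^q]\,\lambda\big(S/(\fn^{[q]},f_1,\ldots,f_n)\big),\qquad
a_e(R)=[\kappa:\kappa^q]\,\lambda\big(S/(\fn^{[q]}:f^{q-1})\big).
\end{equation}
The second formula comes from Fedder's description of $\Hom_R(F^e_*R,R)$, see \cite{Fedder,AberbachEnescu}. The invariants $\ehk(R)$ and $\fsig(R)$ are the limits of the two lengths divided by $q^{\dim R}$; we use this as the definition when $R$ is not a domain.

We use the following standard facts, for which see \cite{Huneke}. Both invariants are unchanged by completion and by adjoining power series variables. For the rings considered here, localization does not increase $\ehk$ and does not decrease $\fsig$. One has $\ehk(R)\leq\eh(R)$, and $\ehk(S/(gh))=\ehk(S/(g))+\ehk(S/(h))$. Finally, $\fsig(R)>0$ if and only if $R$ is strongly $F$-regular \cite{AberbachLeuschke}.

\begin{lemma}\label{hypersurface Betti}
If $R$ is an $F$-finite local hypersurface, then $\beta_i^e(R)=\mu(F^e_*R)-a_e(R)$ for $i\geq1$. Hence $\chi_i^e(R)$ equals $\mu(F^e_*R)$ for even $i$ and $-a_e(R)$ for odd $i$.
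\end{lemma}

\begin{proof}
Write $F^e_*R\cong R^{\oplus a_e(R)}\oplus M$. The module $M$ is maximal Cohen--Macaulay and has no free summand, so all of its Betti numbers equal $\mu(M)$ by \cite[Theorem~6.1]{Eisenbud}. The last statement follows from $\chi_i^e=\beta_i^e-\chi_{i-1}^e$.
\end{proof}

The next lemma reduces equimultiplicity along a line to linear algebra in the fibers.

\begin{lemma}\label{fibers}
Let $S=k[t,\ux]$, $P=(\ux)$, and $\fn=(t-\tau,\ux)$ with $\tau\in k$. Let $H\in S$. Suppose that the rank of $H|_{t=\tau}$ acting on $k[\ux]/(\ux)^{[q]}$ equals the rank of $H$ acting on $k(t)[\ux]/(\ux)^{[q]}$. Then $S_\fn/(P^{[q]},H)$ is free over $k[t]_{(t-\tau)}$, and
\[
\lambda\big(S_\fn/(\fn^{[q]},H)\big)=q\,\lambda\big(S_P/(P^{[q]},H)\big),\qquad
\lambda\big(S_\fn/(\fn^{[q]}:H)\big)=q\,\lambda\big(S_P/(P^{[q]}:H)\big).
\]
\end{lemma}

\begin{proof}
The module $S_\fn/(P^{[q]},H)$ is finite over the discrete valuation ring $k[t]_{(t-\tau)}$, and its closed and generic fibers have the same dimension. So it is free, and reducing modulo $(t-\tau)^q$ gives the first equality. The second follows because $\lambda(T/(I:H))=\lambda(T/I)-\lambda(T/(I,H))$ for any ideal $I$ of finite colength in a ring $T$.
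\end{proof}

Since $[k(t):k(t)^q]=q$, the factor $q$ in Lemma~\ref{fibers} is exactly the one that appears in \eqref{Fedder formulas}.

\subsection{Jordan types}

We use the point of view of Han and Monsky \cite{HanMonsky}. Let $K$ be a field of characteristic $p$ and let $h\in(\ux)\subset K[\ux]$. Write $V_q(h)$ for $K[\ux]/(\ux)^{[q]}$ regarded as a $K[T]$-module on which $T$ acts by $h$. This module is a direct sum of \emph{blocks} $K[T]/(T^b)$ of \emph{sizes} $b\leq q$. The list of sizes is its \emph{Jordan type}, and it is unchanged by extending $K$. If $\rho_r(h)$ denotes the rank of $h^r$ on $V_q(h)$, then
\begin{equation}\label{block count}
\#\{\text{blocks of size at least } b\}=\rho_{b-1}(h)-\rho_b(h).
\end{equation}
If $g$ and $h$ involve disjoint sets of variables, then $\rho_r(gh)=\rho_r(g)\rho_r(h)$. Moreover $V_q(g-h)=V_q(g)\otimes_KV_q(h)$, with $T$ acting by $T\otimes1-1\otimes T$. In particular, the Jordan types of $g$ and $h$ determine that of $g-h$.

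\subsection{The hypersurfaces $u_1\cdots u_j=f$}

Let $(A,\fn)$ be a power series ring in $\nu$ variables over $k$ and let $0\neq f\in\fn$. Following Monsky and Teixeira \cite{MonskyTeixeira}, see also \cite{BST}, put
\[
\phi_f(r/q)=q^{-\nu}\lambda\big(A/(\fn^{[q]},f^r)\big),\qquad 0\leq r\leq q.
\]
This is well defined because Frobenius is flat on $A$, and it does not change if variables are added to $A$. By \eqref{block count}, $\phi_f$ is nondecreasing and concave. Also $\phi_f(0)=0$, $\phi_f(1)=1$, and $q\,\phi_f(1/q)$ tends to $\ehk(A/(f))$. Thus $\phi_f$ extends to a concave Lipschitz function on $[0,1]$, and
\begin{equation}\label{slope}
q\,\phi_f(1/q)\leq\phi_f'(0)=\ehk(A/(f))\quad\text{for all }q.
\end{equation}

\begin{lemma}\label{integral formulas}
For $j\geq2$ let $A_j(f)=A[[u_1,\ldots,u_j]]/(u_1\cdots u_j-f)$. Then
\begin{align*}
\ehk(A_j(f))&=j(j-1)\int_0^1(1-a)^{j-2}\phi_f(a)\,da=\int_0^1\phi_f'(1-v^{1/j})\,dv,\\
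\fsig(A_j(f))&=j(j-1)\int_0^1a^{j-2}(1-\phi_f(a))\,da=\int_0^1\phi_f'(v^{1/j})\,dv.
\end{align*}
\end{lemma}

\begin{proof}
Let $U=u_1\cdots u_j$ and $V=A/\fn^{[q]}$. We have $\rho_b(U)=(q-b)^j$ for $b\leq q$. By \eqref{block count}, $V_q(U)$ has one block of size $q$, and it has $j(j-1)(q-b)^{j-2}+O(q^{j-3})$ blocks of size $b$, uniformly for $1\leq b<q$.

Consider the operator $T-f$ on $K[T]/(T^b)\otimes V$, with $K=k$. Its cokernel is $V/f^bV$, which has dimension $q^\nu\phi_f(b/q)$. Since $(T-f)^q=0$, the operator $(T-f)^{q-1}$ factors through this cokernel. So its image consists of the elements
\[
(T-f)^{q-1}(1\otimes v)=\sum_{i=0}^{b-1}T^i\otimes f^{q-1-i}v,\qquad v\in V.
\]
Such an element vanishes if and only if $f^{q-b}v=0$. Hence $(T-f)^{q-1}$ has rank $q^\nu(1-\phi_f(1-b/q))$.

Now sum over the blocks of $V_q(U)$ and divide by $q^{\nu+j-1}$. By \eqref{Fedder formulas} we obtain Riemann sums for the first integral in each line, after replacing $a$ by $1-a$ in the second line. The remaining equalities follow from integration by parts and the substitutions $v=(1-a)^j$ and $v=a^j$.
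\end{proof}

\begin{corollary}\label{monotonicity}
Let $j\geq2$ and let $f,g\in\fn$ be nonzero.
\begin{enumerate}
\item The ring $A_j(f)$ is strongly $F$-regular, and $\ehk(A_j(f))\leq\ehk(A/(f))$.
\item If $\phi_f$ is not linear, then $\ehk(A_j(f))$ is strictly increasing in $j$ and $\fsig(A_j(f))$ is strictly decreasing in $j$.
\item If $\phi_g\leq\phi_f$ and $\ehk(A/(g))<\ehk(A/(f))$, then $\ehk(A_j(g))<\ehk(A_j(f))$ and $\fsig(A_j(g))>\fsig(A_j(f))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $\phi_f<1$ near $0$, so $\fsig(A_j(f))>0$, and that $\phi_f'\leq\phi'_f(0)$.

For (2), the function $\phi_f'$ is nonincreasing and nonconstant. Hence there is $a_0\in(0,1)$ such that $\phi_f'(a')>\phi_f'(a'')$ whenever $a'<a_0<a''$. The quantity $v^{1/j}$ increases with $j$, and each of the sets $\{v^{1/j}<a_0<v^{1/(j+1)}\}$ and $\{v^{1/j}<1-a_0<v^{1/(j+1)}\}$ has positive measure. Now apply the integrals in $v$.

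For (3), \eqref{slope} shows that $\phi_g<\phi_f$ on an interval $(0,\epsilon)$. Apply the integrals in $a$.
\end{proof}

\section{Equimultiplicity of $F$-invariants and Hilbert--Samuel multiplicity}\label{Section equimultiplicity}

\subsection{Families of constant Jordan type}

We will find a family of polynomials of varying order whose \emph{large} Jordan blocks do not vary, and then hide the small blocks. The following proposition performs the second step.

\begin{proposition}\label{hiding}
Let $E,N$ be positive integers and let $\theta>0$ satisfy $\theta+1/N\leq1/E$. Let $G,G'\in(\ux)\subset K[\ux]$, fix $q$, and suppose that $\rho_r(G)=\rho_r(G')$ for all integers $r\geq\theta q$. Let $z$ and $w$ be new variables. Then:
\begin{enumerate}
\item $\rho_r(z^E-G)=\rho_r(z^E-G')$ for all integers $0\leq r<q/N$;
\item $V_q(w^N(z^E-G))$ and $V_q(w^N(z^E-G'))$ have the same Jordan type.
\end{enumerate}
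\end{proposition}

\begin{proof}
Call a block \emph{small} if its size is at most $\lceil\theta q\rceil$. By \eqref{block count}, the blocks of $V_q(G)$ and $V_q(G')$ which are not small are the same. Therefore the small blocks of the two modules have the same total dimension.

Let $r<q/N$. The module $V_q(z^E)$ is the sum of $E$ modules $K[Z]/(Z^\alpha)$, where $\alpha$ is $\lfloor q/E\rfloor$ or $\lceil q/E\rceil$. Let $K[Y]/(Y^\beta)$ be a small block. Then
\[
\beta+r-1<\theta q+q/N\leq q/E,
\]
so $\beta+r-1\leq\alpha$. It follows that $Z^\alpha=(Y+(Z-Y))^\alpha$ lies in $(Y^\beta,(Z-Y)^r)$, and
\[
\dim_KK[Z,Y]/(Z^\alpha,Y^\beta,(Z-Y)^r)=\dim_KK[Z,Y]/(Y^\beta,(Z-Y)^r)=\beta r.
\]
This is linear in $\beta$. So the contribution of the small blocks to the corank of $(z^E-G)^r$ depends only on their total dimension, which proves (1).

For (2), use $\rho_r(w^N(z^E-G))=\max\{q-Nr,0\}\,\rho_r(z^E-G)$. By (1), the right side does not change when $G$ is replaced by $G'$, whatever the value of $r$.
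\end{proof}

\begin{notation}\label{constants}
Fix an integer $c\geq2$ and put
\[
J=c^2+1,\qquad E=J+c=c^2+c+1,\qquad N=c^3E,\qquad \theta=\frac{c-1}{c^3}.
\]
Since $(c-1)E=c^3-1$, we have $\theta+1/N=1/E$.
\end{notation}

\begin{lemma}\label{large blocks}
For $\tau\in K$ let $G_\tau=x^J(y^c+\tau x)\in K[x,y]$. If $r\geq\theta q$, then $\rho_r(G_\tau)$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
If $Jr\geq q$ the rank is zero. Otherwise put $b=q-Jr$ and $H=y^c+\tau x$. Then $\rho_r(G_\tau)$ is the rank of $H^r$ on $K[x,y]/(x^b,y^q)$. From $y^c=H-\tau x$ we get $y^{c(b+r-1)}\in(x^b,H^r)$. Moreover
\[
c(b+r-1)\leq c(q-c^2r)\leq cq-(c-1)q=q.
\]
Hence $(x^b,y^q,H^r)=(x^b,H^r)$. This ideal has colength $bcr$, because $H^r$ is monic of degree $cr$ in $y$. Thus $\rho_r(G_\tau)=bq-bcr$.
\end{proof}

\begin{example}\label{small example}
The mechanism is already visible in dimension three. Take $c=2$, and let $R$ be the local ring at the origin of the hypersurface
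\[
z^7=x^5(y^2+tx).
\]
Let $P=(x,y,z)$. Lemma~\ref{large blocks}, Proposition~\ref{hiding}(1) with $r=1$, and Lemma~\ref{fibers} show that $\mu(F^e_*R)=\mu(F^e_*R_P)$ for $q>56$. So $\ehk(R)=\ehk(R_P)$, while $\eh(R)=7$ and $\eh(R_P)=6$. This ring is not normal.
\end{example}

\subsection{Strongly $F$-regular hypersurfaces}

Keep Notation~\ref{constants}, and choose integers $m>N+E$ and $L\geq2c$. Define
\begin{equation}\label{the equation}
g=z^E-x^J(y^c+t^Lx),\qquad f=w^Ng,\qquad \Phi=u_1\cdots u_m-f.
\end{equation}
Let $X\subset\Spec k[t,u_1,\ldots,u_m,w,x,y,z]$ be the hypersurface $\Phi=0$. Let $C\subset X$ be the $t$-axis, let $o$ be the origin, let $R=\cO_{X,o}$, and let $P\subset R$ be the ideal of $C$.

We first describe the local rings of $X$. Let $\xi\in X$ be a closed point. Write $j(\xi)$ for the number of the coordinates $u_i$ which vanish at $\xi$, and $\eta(\xi)\in\mathbb A^5$ for the point given by the coordinates $t,w,x,y,z$ of $\xi$. For a closed point $\eta\in\mathbb A^5$, write $f_\eta$ for the power series expansion of $f$ at $\eta$.

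\begin{lemma}\label{local rings}
If $j(\xi)\leq1$, then $X$ is smooth at $\xi$. If $j(\xi)\geq2$, then $\widehat{\cO}_{X,\xi}$ is a power series ring over $A_{j(\xi)}(f_{\eta(\xi)})$. In particular, $X$ is strongly $F$-regular.
\end{lemma}

\begin{proof}
If $j(\xi)\leq1$, then some $\partial\Phi/\partial u_i$ is nonzero at $\xi$. If $j(\xi)\geq2$, then $f$ vanishes at $\eta(\xi)$, and we absorb the product of the nonvanishing $u_i$ into one of the vanishing ones by a change of coordinates. The last claim follows from Corollary~\ref{monotonicity}(1).
\end{proof}

We can now prove Theorem~\ref{Main A}; it is the case $c>n$ of the following statement.

\begin{theorem}\label{theorem A proof}
For fixed $e$ and $i$, each of the numbers $\mu(F^e_*-)$, $a_e$, $\beta^e_i$, and $\chi_i^e$ takes the same value at all points of $C$, including its generic point. On the other hand,
\[
\eh(R)=N+E\qquad\text{and}\qquad\eh(R_P)=N+E-(c-1).
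\]
\end{theorem}

\begin{proof}
Let $K$ be an extension field of $k$, let $\tau\in K$, and fix $q$. By Lemma~\ref{large blocks} and Proposition~\ref{hiding}(2), $V_q(f|_{t=\tau})$ has the same Jordan type as $V_q(f|_{t=0})$. The variables $u_i$ do not occur in $f$, so $V_q(\Phi|_{t=\tau})$ has the same Jordan type as $V_q(\Phi|_{t=0})$. This applies to every $\tau\in k$, and also to $\tau=t\in k(t)$.

Therefore the hypothesis of Lemma~\ref{fibers} holds for $H=\Phi$ and for $H=\Phi^{q-1}$, at every closed point of $C$. By \eqref{Fedder formulas}, the numbers $\mu(F^e_*-)$ and $a_e$ at such a point agree with those of $R_P$. Lemma~\ref{hypersurface Betti} gives the same conclusion for $\beta_i^e$ and $\chi_i^e$.

The multiplicity of a hypersurface is the order of its equation. The monomials of $\Phi$ are
\[
u_1\cdots u_m,\qquad w^Nz^E,\qquad w^Nx^Jy^c,\qquad t^Lw^Nx^{J+1}.
\]
The least of their degrees is $N+E$. At $P$ the element $t$ is a unit, and the order is $N+J+1=N+E-(c-1)$.
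\end{proof}

\begin{remark}
By Lemma~\ref{fibers}, $t$ is a nonzerodivisor modulo every Frobenius power $P^{[q]}$. Since $\eh(R)\neq\eh(R_P)$, the classical theory shows that $t$ is a zerodivisor modulo the integral closure of some ordinary power of $P$. Thus the parallel criteria for Hilbert--Kunz and Hilbert--Samuel equimultiplicity, stated side by side in the introduction of \cite{equi}, can give different answers for the same prime.
\end{remark}

Proposition~\ref{hiding} also shows that an equimultiple stratum can conceal an arbitrary deformation.

\begin{example}
Let $h\in(\ux)\subset k[t,\ux]$ be any polynomial, regarded as a family of hypersurface singularities over the $t$-line. Consider the hypersurface
\[
u_1u_2=w^6(z^2-h^3).
\]
It is strongly $F$-regular by the proof of Lemma~\ref{local rings}, and its singular locus contains the family $\{u_1=u_2=z=h=0\}$. We have $h^{3r}\in(\ux)^{[q]}$ for $r\geq q/3$, so Proposition~\ref{hiding} applies with $E=2$, $N=6$, $\theta=1/3$, and $G'=0$. As in Theorem~\ref{theorem A proof}, all four $F$-invariants are constant along the $t$-axis. They equal those of the toric hypersurface $u_1u_2=w^6z^2$, regardless of $h$.
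\end{example}

\subsection{The worst stratum and its blow-up}

We return to the hypersurface \eqref{the equation} and put
\[
\Lambda=N+J+\frac{c^2}{E}.
\]
This number does not depend on $m$ or $L$.

\begin{lemma}\label{comparison of points}
\begin{enumerate}
\item The hypersurface $z^E=x^Jy^c$ has Hilbert--Kunz multiplicity $J+c^2/E$ at the origin, and $\phi_{f_0}'(0)=\Lambda$.
\item If $\eta\in\mathbb A^5$ is a closed point with $f(\eta)=0$, then $\phi_{f_\eta}\leq\phi_{f_0}$.
\item If in addition $\eta$ is not on the $t$-axis, then $\phi_{f_\eta}'(0)\leq N+J<\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose $V_q(z^E)$ into $E$ blocks of size $\alpha=q/E+O(1)$. Each block contributes
\[
\dim_k k[x,y]/(x^q,y^q,(x^Jy^c)^\alpha)=q^2-(q-J\alpha)(q-c\alpha)
\]
to the colength of $(x^q,y^q,z^q,z^E-x^Jy^c)$. So the Hilbert--Kunz multiplicity is $E(1-cJ/E^2)=J+c^2/E$. The Jordan type of $f|_{t=\tau}$ does not depend on $\tau$. Hence, by Lemma~\ref{fibers}, $\phi_{f_0}$ coincides with the function attached to $w^N(z^E-x^Jy^c)$. Now use \eqref{slope} and additivity.

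(2) For fixed $q$ and $r$, the colength of $(\fn_\eta^{[q]},f^r)$ is the corank of a matrix whose entries are polynomials in $\eta$. It is therefore upper semicontinuous in $\eta$. The polynomial $f$ is homogeneous for some positive integral weights on $t,w,x,y,z$. So the colength is constant on the orbits of the corresponding $\mathbb G_m$-action, and the origin lies in the closure of every orbit.

(3) We have $\phi_{f_\eta}'(0)\leq\ord_\eta f$, so it suffices to bound the order. If $w(\eta)\neq0$, then $\ord_\eta f\leq E\leq N+J$, because $g$ is monic of degree $E$ in $z$.

Suppose that $w(\eta)=0$, so that $x,y,z$ do not all vanish at $\eta$. We must show that $\ord_\eta g\leq J$, and we may assume $g(\eta)=0$. If $x(\eta)\neq0$, then $g$ restricts to a polynomial of degree $c\leq J$ on the line through $\eta$ in the $y$-direction. If $x(\eta)=0$, then $z(\eta)=0$ and $y(\eta)\neq0$. In that case $g$ vanishes to order exactly $J$ on the line through $\eta$ in the $x$-direction.
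\end{proof}

The next two theorems, with $c=n+2$, give Theorem~\ref{Main B}.

\begin{theorem}\label{worst locus}
Each of the functions $\ehk$, $-\fsig$, $\beta_i^F$, and $\chi_i^F$ on $X$ attains its maximum precisely on $C$.
\end{theorem}

\begin{proof}
These functions are constant on $C$ by Theorem~\ref{theorem A proof}. By Lemma~\ref{hypersurface Betti}, it is enough to prove that
\[
\ehk(\cO_{X,\xi})<\ehk(R)\qquad\text{and}\qquad\fsig(\cO_{X,\xi})>\fsig(R)
\]
for $\xi\notin C$. Every point outside $C$ specializes to a closed point outside $C$, so we may assume that $\xi$ is closed. The ring $R$ is a singular hypersurface, so $\ehk(R)>1>\fsig(R)$. Hence we may also assume that $\xi$ is singular.

Put $j=j(\xi)\geq2$ and $\eta=\eta(\xi)$. Lemmas~\ref{local rings}, \ref{integral formulas}, and \ref{comparison of points}(2) give
\[
\ehk(\cO_{X,\xi})=\ehk(A_j(f_\eta))\leq\ehk(A_j(f_0))\leq\ehk(A_m(f_0))=\ehk(R),
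\]
together with the reverse inequalities for $\fsig$. Since $\xi\notin C$, either $\eta$ is off the $t$-axis or $j<m$. In the first case the first inequality is strict, for both invariants, by Lemma~\ref{comparison of points}(3) and Corollary~\ref{monotonicity}(3). In the second case the second inequality is strict by Corollary~\ref{monotonicity}(2). Here $\phi_{f_0}$ is not linear, because $\phi_{f_0}'(0)=\Lambda>1$.
\end{proof}

\begin{theorem}\label{blow-up}
Let $Y$ be the blow-up of $X$ along $C$. If $m$ and $L$ are sufficiently large, then $Y$ has a closed point $o'$ over $o$ with
\[
\eh(\cO_{Y,o'})=\eh(R)+c-1,\qquad\ehk(\cO_{Y,o'})\geq\ehk(R)+c-2,\qquad\fsig(\cO_{Y,o'})=0.
\]
\end{theorem}

\begin{proof}
Work in the chart on which the exceptional divisor is $u_1=0$. That is, multiply each of $u_2,\ldots,u_m,w,x,y,z$ by $u_1$, and divide $\Phi$ by $u_1^{N+J+1}$. On this chart $Y$ is defined by
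\[
\Phi'=u_1^{m-N-J-1}u_2\cdots u_m-h+t^Lw^Nx^{J+1},\qquad\text{where }h=u_1^{c-1}w^N(z^E-x^Jy^c).
\]
Let $o'$ be the origin of the chart. The polynomial $h$ is homogeneous of degree $N+E+c-1$. The other two terms have larger degree, because $m>N+E$ and $L\geq2c$. This proves the first equality.

We have $\Phi'\in(u_1,w)^2$. So $Y$ is singular along the divisor $u_1=w=0$, which passes through $o'$. Thus $\cO_{Y,o'}$ is not normal, and its $F$-signature is zero.

By Lemma~\ref{comparison of points}(1) and additivity, $\phi_h'(0)=\Lambda+c-1$. Choose a power $q_0$ of $p$ with $q_0\,\phi_h(1/q_0)\geq\Lambda+c-2$; this choice does not involve $m$ or $L$. If $m-N-J-1\geq q_0$ and $L\geq q_0$, then $\Phi'\equiv-h$ modulo the $q_0$th Frobenius power of the maximal ideal of the origin. Then \eqref{slope} gives
\[
\ehk(\cO_{Y,o'})\geq q_0\,\phi_{\Phi'}(1/q_0)=q_0\,\phi_h(1/q_0)\geq\Lambda+c-2.
\]
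Finally, $\ehk(R)\leq\Lambda$ by Corollary~\ref{monotonicity}(1) and Lemma~\ref{comparison of points}(1).
\end{proof}

\subsection{$F$-signature}

The proof of Theorem~\ref{Main C} rests on a different idea. For a graded Gorenstein ring, duality bounds $a_e$ from above in terms of the Hilbert function. Bounds of this kind appear in work of Watanabe and Yoshida \cite{WatanabeYoshida}, and the equality case is studied by Pande \cite{Pande}. A ring which attains the bound cannot improve under a graded deformation. For $n=2$, the family below is modeled on a degeneration of del Pezzo surfaces of degree two which is familiar from \cite{OSS}.

\begin{proof}[Proof of Theorem~\ref{Main C}]
In $k[t,z,x_1,y_1,\ldots,x_n,y_n]$ consider
\[
f_i=x_iy_i-z^{2^i}-t(x_{i+1}+y_{i+1})\quad(1\leq i<n),\qquad f_n=x_ny_n-z^{2^n}.
\]
Let $R$ be the local ring of $V(f_1,\ldots,f_n)$ at the origin, and let $P$ be generated by all of the variables except $t$.

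The initial forms of the $f_i$ at the origin are quadrics. They form a regular sequence, since they become $x_1y_1,\ldots,x_ny_n$ modulo $(t,z)$. So $R$ is a complete intersection of dimension $n+2$ with $\eh(R)=2^n$. In $R_P$ the equations $f_1,\ldots,f_{n-1}$ eliminate $y_2,\ldots,y_n$, and $f_n$ becomes $-x_n^2$ plus terms of order at least three. So $\eh(R_P)=2$.

Set $\deg t=0$, $\deg z=1$, and $\deg x_i=\deg y_i=2^{i-1}$, so that $f_i$ is homogeneous of degree $2^i$. Let $B_0$ and $B_1$ be the fibers of $V(f_1,\ldots,f_n)$ over $t=0$ and over the generic point of the $t$-line. They are graded complete intersections over $k$ and $k(t)$ with the same Hilbert function $H$.

Fix $q$. For $\epsilon=0,1$, let $Q_\epsilon$ be the quotient of the ambient polynomial ring of $B_\epsilon$ by the ideal
\[
(z,x_1,y_1,\ldots,x_n,y_n)^{[q]}:(f_1\cdots f_n)^{q-1}.
\]
This ideal contains every $f_i$, so $Q_\epsilon$ is a quotient of $B_\epsilon$. If it is nonzero, then $Q_\epsilon$ is a graded Artinian Gorenstein ring with socle degree
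\[
(q-1)\Big(1+2\sum_{i=1}^n2^{i-1}-\sum_{i=1}^n2^i\Big)=q-1.
\]
Its Hilbert function is therefore symmetric, and
\begin{equation}\label{symmetric bound}
\dim Q_\epsilon\leq\sum_{j=0}^{q-1}H\big(\min\{j,q-1-j\}\big).
\end{equation}

We claim that equality holds for $\epsilon=0$. The ring $B_0$ has an additional $\ZZ^n$-grading in which $x_i$ and $y_i$ have opposite weights. Each multigraded piece is zero or is spanned by a single monomial. The kernel of $B_0\to Q_0$ is multigraded, so it is spanned by monomials. The element $z^{q-1}$ is nonzero in $Q_0$, because at $t=0$
\[
z^{q-1}(f_1\cdots f_n)^{q-1}\equiv(zx_1y_1\cdots x_ny_n)^{q-1}\pmod{z^q}.
\]
Let $v$ be a monomial of degree $j\leq(q-1)/2$, and let $\bar v$ be obtained from $v$ by exchanging each $x_i$ with $y_i$. Then $v\bar v=z^{2j}$ in $B_0$, and this divides $z^{q-1}$. So $v\neq0$ in $Q_0$. Hence $B_0\to Q_0$ is bijective in degrees $j\leq(q-1)/2$, and the claim follows by symmetry.

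The number $\dim Q_\epsilon$ is the rank of multiplication by $(f_1\cdots f_n)^{q-1}$ modulo the $q$th powers of the variables. Rank does not increase under specialization, so $\dim Q_1\geq\dim Q_0$. By \eqref{symmetric bound} and the claim, the two are equal. Lemma~\ref{fibers} and \eqref{Fedder formulas} now give $a_e(R)=a_e(R_P)$ for all $e$.

The Hilbert series of $B_0$ has a pole of order $n+1$ at $1$, with leading coefficient $\prod_i2^i/\prod_i4^{i-1}=2^{n-\binom n2}$. Therefore
\[
\fsig(R)=\fsig(R_P)=\lim_{q\to\infty}\frac{2}{q^{n+1}}\sum_{j\leq q/2}H(j)=\frac{2\cdot2^{n-\binom n2}}{2^{n+1}(n+1)!}=\frac{1}{2^{\binom n2}(n+1)!}.
\]
This is positive, so $R$ is strongly $F$-regular.
\end{proof}

\section{Frobenius Betti numbers of modules of finite length}\label{Section Betti}

The first half of Theorem~\ref{Main D} begins with the counting of summands that underlies Theorem~\ref{theorem PS}, see \cite[Lemma~3.3]{PS}. Recall the splitting ideals
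\[
I_e=\{r\in R\mid\varphi(F^e_*r)\in\fm\text{ for all }\varphi\in\Hom_R(F^e_*R,R)\}.
\]

\begin{proof}[Proof of Theorem~\ref{Main D}(1)]
We may assume that $R$ is complete. It is a Cohen--Macaulay domain. The module $F^{e+e'}_*R$ has a direct summand isomorphic to $(F^e_*R)^{\oplus a_{e'}(R)}$. Letting $e'\to\infty$, we get
\[
\beta_i^F(M)\geq\fsig(R)\,\frac{\lambda(\Tor_i^R(M,F^e_*R))}{\rank(F^e_*R)}.
\]
So $\Tor_i^R(M,F^e_*R)=0$ for all $e$ and all $t\leq i\leq t+d-2$.

Let $G_\bullet$ be the minimal free resolution of $M$. Write $G=G_{t+d-1}$, and let $\partial\colon G\to G_{t+d-2}$ be the differential. Let $\partial^{[q]}$ be the map obtained by raising the entries of a matrix for $\partial$ to the $q$th power, and let $K_e$ and $N_e$ be its kernel and image. The vanishing of Tor gives an exact sequence
\[
0\to N_e\to G_{t+d-2}\to\cdots\to G_t\to G_{t-1}
\]
with $d$ free modules. Hence $N_e$ is zero or maximal Cohen--Macaulay.

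Let $v\in K_e$ and $\varphi\in\Hom_R(F^e_*R,R)$. Applying $\varphi$ to the coordinates of $F^e_*v$ produces an element of $\ker\partial\subseteq\fm G$. Thus $K_e\subseteq I_eG$. The ideals $I_e$ form a descending chain with intersection zero, because $R$ is strongly $F$-regular. Fix a parameter ideal $\fa$. By Chevalley's lemma we can choose $e$ with $I_e\subseteq\fa$. Then $N_e/\fa N_e\cong G/\fa G$, and
\[
\rank(N_e)\,\lambda(R/\fa)=\lambda(N_e/\fa N_e)=\rank(G)\,\lambda(R/\fa).
\]
So $\partial^{[q]}$ is injective. Frobenius preserves the rank of a matrix over a domain, so $\partial$ is injective as well. Therefore $M$ has finite projective dimension.
\end{proof}

For the second half we pass from maximal Cohen--Macaulay modules to modules of finite length. Let $R$ be a Gorenstein local ring of dimension $d$, and let $\Dsg(R)$ be the quotient of its bounded derived category by the perfect complexes. We use the following fact from \cite{Buchweitz}. For finitely generated modules $W$ and $W'$, the natural map
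\begin{equation}\label{Tate}
\Ext^i_R(W,W')\to\Hom_{\Dsg(R)}(W,W'[i])
\end{equation}
is bijective if $i>d$, and it is bijective for all $i\geq1$ if $W$ is maximal Cohen--Macaulay.

\begin{lemma}\label{finite length objects}
Let $(R,\fm,k)$ be a Gorenstein local ring with an isolated singularity. If the class of $W\in\Dsg(R)$ in $K_0(\Dsg(R))$ is an integer multiple of the class of $k$, then $W$ is isomorphic in $\Dsg(R)$ to a module of finite length.
\end{lemma}

\begin{proof}
Let $\mathcal C\subseteq\Dsg(R)$ be the full subcategory of objects isomorphic to modules of finite length.

We first show that $\mathcal C$ contains every bounded complex with finite length cohomology. Such a complex is quasi-isomorphic to a bounded complex of modules of finite length, hence to a complex over $\bar R=R/\fa$ for some parameter ideal $\fa$. The ring $\bar R$ is self-injective, so every object of $\Dsg(\bar R)$ is isomorphic to a module \cite{Buchweitz}. Since $\bar R$ is perfect over $R$, restriction of scalars induces a functor $\Dsg(\bar R)\to\Dsg(R)$. This proves the assertion. In particular, $\mathcal C$ is closed under shifts.

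A morphism in $\mathcal C$ can therefore be written as $V\to V'[d+1]$, with $V$ and $V'$ of finite length. By \eqref{Tate} it comes from a morphism in the derived category, and the cone of that morphism has finite length cohomology. So $\mathcal C$ is a triangulated subcategory.

The category $\mathcal C$ contains $k$. Hence every object of $\Dsg(R)$ is a direct summand of an object of $\mathcal C$, by \cite[Proposition~A.2]{KMV}. For such a subcategory, Thomason's theorem \cite[Theorem~2.1]{Thomason} says that an object lies in $\mathcal C$ if and only if its class lies in the image of $K_0(\mathcal C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main D}(2)]
Let $S=k[[x_1,\ldots,x_d]]$. For $j\in\ZZ/d\ZZ$, let $S_j$ consist of the power series all of whose terms have degree congruent to $j$ modulo $d$. The ring $R=S_0$ is Gorenstein and strongly $F$-regular, and it has an isolated singularity. Each $S_j$ is a maximal Cohen--Macaulay module of rank one which is locally free on the punctured spectrum $U$, and $S_j$ is not free for $j\neq0$. The monomial basis of $F^e_*S$ over $S$ shows that $F^e_*R$ is a direct sum of copies of the modules $S_j$.

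We need the following well-known vanishing, compare \cite{Iyama}:
\begin{equation}\label{orthogonality}
\Ext^i_R(S_a,S_b)=0\qquad\text{for }1\leq i\leq d-2.
\end{equation}
Indeed, $S_b$ has depth $d$, so in this range the Ext group can be computed on $U$. There it equals $H^i(U,S_{b-a})=H^{i+1}_\fm(S_{b-a})=0$.

Next we show that the class of $S_{-1}$ is torsion in $\Gamma=K_0(\Dsg(R))/\ZZ[k]$. Define an additive map $\psi\colon\ZZ[\epsilon]\to\Gamma$ by $\psi(\epsilon^j)=[S_{-j}]$. It vanishes on the ideal generated by $\epsilon^d-1$. The Koszul complex on $x_1,\ldots,x_d$ splits into $d$ complexes of $R$-modules according to degree, and their homology is $k$ or $0$. So $\psi$ also vanishes on the ideal generated by $(1-\epsilon)^d$. These two polynomials have greatest common divisor $\epsilon-1$ in $\mathbb Q[\epsilon]$. Hence $\psi(r(\epsilon-1))=0$ for some integer $r\geq1$. Since $\psi(1)=[R]=0$, we conclude that $r[S_{-1}]=0$ in $\Gamma$.

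Let $W=S_{-1}^{\oplus r}$. By Lemma~\ref{finite length objects}, there is a module $V$ of finite length with $V\cong W[1-t]$ in $\Dsg(R)$. For $t\leq i\leq t+d-3$ and every $j$, \eqref{Tate} and \eqref{orthogonality} give
\[
\Ext^i_R(S_j,V)\cong\Hom_{\Dsg(R)}(S_j,W[i+1-t])\cong\Ext^{i+1-t}_R(S_j,W)=0.
\]
Let $M$ be the Matlis dual of $V$. Then $\Tor_i^R(M,S_j)$ is the Matlis dual of $\Ext^i_R(S_j,V)$. Therefore $\Tor_i^R(M,F^e_*R)=0$ for all $e$ and all $i$ in this range.

Finally, $W$ is maximal Cohen--Macaulay and not free, so $V$ is nonzero in $\Dsg(R)$. Thus $V$ has infinite projective dimension. Since $R$ is Gorenstein, $V$ also has infinite injective dimension, and so $M$ has infinite projective dimension.
\end{proof}

\end{document}
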